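\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{scenario}{Scenario}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}[1]{{\rm I}_{\{#1\}}}
\newcommand{\Var}{{\rm Var}}

\begin{document}

\title{Queues with Lattice Back-Offs and the SLTF Drum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a single-server queue in which a blocked customer can only try again after a whole number of time units. When the back-off is always one unit, this is the file drum with shortest-latency-time-first (SLTF) scheduling, which Fuller and Baskett could treat only approximately in 1975. We show that, as the load $\rho$ tends to one, the mean queue length and delay are of the exact order $(1-\rho)^{-1}\log^{3/2}(1/(1-\rho))$. The result holds for service times with finite variance and a density component that is bounded below on some interval. It extends to geometric and finitely supported back-offs. We further show that no scheduling rule achieves a smaller order without knowing the service times in advance. For the SLTF drum with exponential service times, the queue length divided by its mean converges to one. The proofs relate the queue to the discrepancy of random points along monotone paths.
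\end{abstract}

\section{Introduction}
\label{intro}
We study an M/G/1 queue without a waiting room, in which a customer who finds the server busy backs off and tries again later. The back-off times are multiples of a fixed time unit, but the customers do not share a clock. Each customer therefore keeps its arrival phase, and can only enter service at that phase. The simplest case is a back-off of exactly one unit. It describes a rotating drum that stores records of variable length at arbitrary addresses, and always reads the first requested record to reach the head. This is known as the shortest-latency-time-first (SLTF) file drum.

With exponential back-off times the retrial queue has an explicit solution, and its mean queue length grows like $(1-\rho)^{-1}$ as the load $\rho$ tends to one~\cite{FT97,AF02}. Other back-off distributions have mainly been studied by approximation, see for instance~\cite{YPTL94}. The drum has a separate history, going back to \cite{Den65,AD69} and surveyed in~\cite{CH86}. Fuller and Baskett~\cite{FB75} gave an exact analysis of the standard drum models with the exception of the SLTF file drum, for which they resorted to approximations and simulation. Stone and Fuller~\cite{SF73} proved that SLTF is within one rotation of optimal for a fixed batch of requests, and Fuller~\cite{Ful74} simulated it under random arrivals. To the best of our knowledge, even the order of growth of its delay in heavy traffic has remained open.

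We show that this order is
\begin{equation}
\label{order}
\frac{1}{1-\rho}\,\log^{3/2}\frac{1}{1-\rho}.
\end{equation}
The upper bound holds for SLTF, and for independent back-off times that are geometric or take finitely many integer values. The lower bound holds, with probability tending to one, for every policy that learns a service time only by carrying out the service. It even covers centralized policies that know all future arrival times and addresses. SLTF is thus optimal up to a constant factor among such policies. Moreover, no back-off distribution on a lattice reproduces the order $(1-\rho)^{-1}$ of the classical retrial queue.

For SLTF with exponential service times we also bound the variance of the queue length. It is of smaller order than the squared mean, so that the scaled queue length has a degenerate limit.

The logarithm in~\eqref{order} comes from up-right matching. The order $\sqrt n\log^{3/4}n$ of the number of unmatched points was found by Shor~\cite{Sho86} and Leighton and Shor~\cite{LS89}, see also~\cite{RT88}, and we use their theorem as a tool. Shor applied it to bin packing. Closest in spirit to our work is the analysis of linear probing with periodic rebuilds by Bender, Kuszmaul and Kuszmaul~\cite{BKK21} and Braverman and Kuszmaul~\cite{BK24}. They express probe counts through the surplus of points under a monotone path, and \cite{BK24} obtains an amortized cost $\Theta(x\log^{1.5}x)$ at load factor $1-1/x$. We also use monotone paths as certificates. Our setting differs in two respects. The position of the head after a service depends on which request was selected, so the schedule feeds back into its own input. Also, the system is never reset, so we must control paths that wind around the circle many times.

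The same model arises outside storage systems. In an optical buffer with a recirculating fiber loop, a packet can only leave after a whole number of loops. In unslotted carrier-sense protocols, back-off times are often multiples of a fixed period measured on the node's own clock. For the idealized, collision-free versions of these systems, our results show that an exponential approximation of the back-off underestimates the delay by an unbounded factor.

Section~\ref{model} defines the model and two classes of policies. In Section~\ref{paths} we derive the basic sample-path relations. These lead to lower and upper bounds over a finite time window in Section~\ref{bounds}, and to the heavy-traffic theorems in Section~\ref{HT}. Section~\ref{concl} lists some remaining questions, and Appendix~\ref{app} holds the proofs of two technical lemmas.

\section{Model description}
\label{model}
We use the terminology of the drum, and take one rotation as the unit of time. At time $t$ the head is at position $t$ on the circle $\T=\mathbb R/\mathbb Z$. We write $u\equiv v$ if $u-v$ is an integer, and identify functions on $\T$ with periodic functions.

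Requests arrive at the epochs $a_i$ of a Poisson process of rate $\lambda$. Request $i$ has an \emph{address} $x_i$, uniform on $\T$, and a \emph{length} $B_i$, distributed as $B>0$. All these variables are independent. We call $y_i=x_i+B_i$ the \emph{end} of the request. The service of request $i$ must start at a time $s_i\ge a_i$ with $s_i\equiv x_i$, and it occupies the server during $[s_i,s_i+B_i)$. The request is \emph{waiting} during $[a_i,s_i)$ and \emph{present} during $[a_i,s_i+B_i)$.

Let $\W(t)$ be the set of waiting requests, $N(t)$ its size, and $L(t)$ the number of requests present. Let $R(t)$ be the residual service time, which is zero if the server is idle, and let $V(t)=R(t)+\sum_{i\in\W(t)}B_i$ be the workload. The system is empty at time $0$ unless stated otherwise. Put
\[
b=\E B,\qquad \rho=\lambda b<1,\qquad \eps=1-\rho,\qquad \ell=\log({\rm e}/\eps).
\]

\begin{assumption}
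\label{ass}
$\E B^2<\infty$, and there are $\beta\ge0$, $\delta\in(0,\frac12)$ and $\theta>0$ such that $\pr\{B\in A\}\ge\theta|A|$ for all Borel sets $A\subset[\beta,\beta+2\delta]$.
\end{assumption}

Assumption~\ref{ass} is in force throughout. Its second part holds whenever $B$ has a density that is continuous and positive at some point. That part cannot simply be dropped. If $B$ is integer-valued, each service ends where it began, and SLTF becomes continuous polling, with a mean queue length of order $\eps^{-1}$~\cite{FC85}.

Let $\mathcal A$ be the $\sigma$-field generated by all arrival times and addresses, together with any auxiliary randomness that is independent of the lengths. The lower bound concerns the following policies.

\begin{scenario}[Blind policies]
\label{blind}
For each $n$, the identity and the starting time of the $n$-th request taken into service are determined by $\mathcal A$ and the lengths of the first $n-1$ requests served.
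\end{scenario}

An \emph{opportunity} for a waiting request is an epoch at which the head is at its address and the server is available. The upper bound concerns the following subclass of the blind policies.

\begin{scenario}[Back-off policies]
\label{backoff}
The requests carry i.i.d.\ marks, independent of the arrivals, addresses and lengths. Whether a request uses an opportunity is a function of its mark and of its ages at its opportunities so far. Request $i$ lets at most $k_i$ opportunities pass, where $k_i$ is a function of its mark with $\E {\rm e}^{\vartheta k_i}<\infty$ for some $\vartheta>0$.
\end{scenario}

\begin{example}
\label{sltf}
Under SLTF each request uses its first opportunity, so $k_i=0$.
\end{example}

\begin{example}
\label{retrial}
Let $a_i'$ be the first time after $a_i$ at which the head is at $x_i$. By the mapping theorem, from time $1$ onward the $a_i'$ form a Poisson process of rate $\lambda$. Regard them as the arrivals to an M/G/1 retrial queue with integer retrial times. This queue is then a drum under a blind policy, and a constant retrial time of one unit gives SLTF. The drum additionally counts the requests with $a_i\le t<a_i'$. Their number is Poisson with mean $\lambda/2$, which has no effect on the asymptotic results below.
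\end{example}

\begin{lemma}
\label{lattice}
Suppose the retrial times in Example~\ref{retrial} are i.i.d., and are either geometric on $\{1,2,\dots\}$ or supported on a finite set of positive integers with greatest common divisor one. Then the queue has the same law as under a policy of Scenario~\ref{backoff}.
\end{lemma}

The proof is in Appendix~\ref{app}. The condition on the divisor only fixes the time unit.

We write $c$ and $C$ for positive constants that may change from line to line. They depend only on the law of $B$ and, in Scenario~\ref{backoff}, on the law of $k_i$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

We will often use the following \emph{sampling principle}. Suppose that independent random variables are inspected one by one, and that each next index is determined by the values seen so far and by independent side information. Then, given all this information, the next variable still has its original law. This is because the event that the next index is $i$ does not involve the $i$-th variable. In particular, under a blind policy the lengths in order of service are i.i.d.\ and independent of $\mathcal A$. Likewise, $B_i$ is independent of the event $\{i\in\W(t)\}$, so that
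\begin{equation}
\label{NV}
b\,\E N(t)\le \E V(t).
\end{equation}

\section{Sample-path analysis}
\label{paths}
In this section we fix a window $(0,T]$ with $T\ge2$. The state at time $0$ may be any finite configuration of requests with distinct addresses. Requests that arrive in the window are called \emph{fresh}.

\subsection{The work profile}
Define the sawtooth function $\omega(u)=u-\lceil u\rceil+\frac12$. It is periodic with mean zero, and satisfies $|\omega|\le\frac12$ and
\begin{equation}
\label{onesided}
\omega(u+v)\le\omega(u)+v,\qquad v\ge0.
\end{equation}
The number of times that the head passes position $z$ while serving request $i$ is
\begin{equation}
\label{chi}
\chi_i(z)=\lceil y_i-z\rceil-\lceil x_i-z\rceil=B_i+\omega(x_i-z)-\omega(y_i-z).
\end{equation}
We describe the outstanding work by the \emph{profile}
\[
G(z,t)=\lceil t+R(t)-z\rceil-(t-z)+\sum_{i\in\W(t)}\chi_i(z).
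\]
It is nonnegative and periodic in $z$, and its mean over $\T$ is $V(t)+\frac12$. Also,
\begin{equation}
\label{Gchi}
0\le G(z,t)-\sum_{i\in\W(t)}\chi_i(z)\le R(t)+1.
\end{equation}

\begin{lemma}
\label{profile}
{\rm (i)} Let $H(z;s,t)$ be the number of times $u\in[s,t)$ with $u\equiv z$ at which the server is idle. Then, for $s\le t$,
\[
G(z,t)=G(z,s)-(t-s)+\sum_{s<a_i\le t}\chi_i(z)+H(z;s,t).
\]

{\rm (ii)} For $0\le z'-z\le1$, with intervals read modulo one,
\[
G(z',t)-G(z,t)\le z'-z+\#\{i\in\W(t):x_i\in(z,z']\}-\#\{i\in\W(t):y_i\in(z,z']\}.
\]
\end{lemma}
\begin{proof}
The term $\lceil t+R(t)-z\rceil$ is constant during a service. While the server is idle, it increases by one just after each time $t\equiv z$. When request $i$ starts service, it increases by $\chi_i(z)$, which cancels the removal of $i$ from $\W(t)$. This proves (i). For (ii), note that $\lceil x-z\rceil-\lceil x-z'\rceil$ counts the points of $x+\mathbb Z$ in $(z,z']$. Apply this to the addresses, the ends, and the point $t+R(t)$, and drop the last count.
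\end{proof}

\subsection{Discrepancy along monotone paths}
For points $u=(u_1,\dots,u_n)$ in $\T$, define
\[
D(u)=\sup\Big|\sum_{i=j}^{k}\omega(u_i-z_i)\Big|,\qquad
D^+(u)=\sup\sum_{i=1}^{n}\omega(u_i-z_i).
\]
Both suprema run over $0\le z_1\le\dots\le z_n\le1$, and the first also over $1\le j\le k\le n$. Note that
\begin{equation}
\label{indicator}
\ind{u\le z}-z=\omega(u-z)-\omega(u),\qquad u\in(0,1],\ z\in[0,1].
\end{equation}
Put $g(n)=\sqrt n\,(\log n)^{3/4}$. The next lemma is derived from the up-right matching theorem in Appendix~\ref{app}.

\begin{lemma}
\label{disc}
Let $u_1,\dots,u_n$ be i.i.d.\ uniform, $n\ge2$. Then $\|D(u)\|_q\le C_q\,g(n)$ for each $q\ge1$. Moreover, $\Var\,D^+(u)\le n$, and $\E D^+(u)\ge c\,g(n)$ for large $n$.
\end{lemma}

For the rest of this section we consider Scenario~\ref{backoff}. Let $x$ and $y$ list the addresses and the ends of the fresh requests in order of arrival. Let $\Gamma$ be the maximum of $\sum k_i$ over all sets of fresh requests whose addresses, taken in $[0,1)$, increase in order of arrival. We collect the fluctuations in the window in
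\[
Z=1+\sup_{0\le s\le t\le T}\Big|\sum_{s<a_i\le t}B_i-\rho(t-s)\Big|+D(x)+D(y)+\Gamma.
\]
Note that $B_i\le Z$ and $k_i\le Z$ for every fresh request. We claim that
\begin{equation}
\label{Zbound}
\|Z\|_q\le C_q\,g(T)\qquad\text{for $q=2$, and for all $q$ if $B$ is exponential.}
\end{equation}
Indeed, the supremum has norm $O(\sqrt T)$ by Doob's inequality. Each of $x$ and $y$ is an i.i.d.\ uniform sequence of Poisson length with mean $\lambda T\le T/b$, so Lemma~\ref{disc} applies. Finally, the usual first-moment count of increasing subsequences gives
\[
\E {\rm e}^{\vartheta\Gamma}\le\sum_{n\ge0}\frac{(\lambda T\,\E {\rm e}^{\vartheta k_1})^n}{n!^2}\le {\rm e}^{C\sqrt T},
\]
so that $\|\Gamma\|_q\le C_q\sqrt T$.

Since $H\ge0$, Lemma~\ref{profile}(i) and \eqref{chi} show that the profile cannot drop by much:
\begin{equation}
\label{nodrop}
G(z,t)\ge G(z,s)-\eps T-Z,\qquad z\in\T,\quad 0\le s\le t\le T.
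\end{equation}

\subsection{The backward path}
To bound the profile from above, we follow it along a path on which the server is almost never idle. Start with any request $i_1$ present at time $T$. Given $i_j$, stop if it is not fresh, or if the system was empty just before $a_{i_j}$. Otherwise, among the requests present just before $a_{i_j}$, let $i_{j+1}$ be the one whose address is closest behind $x_{i_j}$ on the circle. Let $t_0$ be the arrival time of the last request found if that request is fresh, and $t_0=0$ otherwise.

For $t\in[t_0,T]$, let $i(t)$ be the most recently arrived of these requests at time $t$. It is present at time $t$. Let $\gamma(t)\in\mathbb R$ be its address, lifted so that all jumps of $\gamma$ lie in $(0,1)$. Thus $\gamma$ is a nondecreasing, right-continuous step function. By construction it has, almost surely, the following property.
\begin{quote}
(P) If $\gamma$ jumps at time $u$, then no request present just before $u$ has its address in $(\gamma(u-),\gamma(u)]$.
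\end{quote}

Let $k_i(t)\ge0$ be $k_i$ minus the number of opportunities that request $i$ has let pass before time $t$. Define
\begin{align*}
\Phi(t)&=G(\gamma(t),t)+k_{i(t)}(t),\\
J(s,t)&=\sum_{u\in(s,t]}\#\{i\in\W(u-):y_i\in(\gamma(u-),\gamma(u)]\},
\end{align*}
where the sum runs over the jump times of $\gamma$. So $J$ counts the ends of waiting requests that the path sweeps over.

\begin{lemma}
\label{pathineq}
For $t_0\le s\le t\le T$ and $d=\gamma(t)-\gamma(s)$,
\[
\Phi(t)\le\Phi(s)-\eps(t-s)+(d+2)Z-J(s,t).
\]
\end{lemma}
\begin{proof}
Between two jumps, the same request $i$ is present at $\gamma$. Every idle pass of $\gamma$ is an opportunity that $i$ lets pass. The term $H$ in Lemma~\ref{profile}(i) is therefore cancelled by the decrease of $k_i(\cdot)$.

At a jump time $u$, apply Lemma~\ref{profile}(ii) just before $u$, where by (P) no address is counted. Then add the contribution $\chi_i(\gamma(u))+k_i$ of the arriving request $i=i(u)$. Summing these changes gives
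\[
\Phi(t)\le\Phi(s)-(t-s)+\sum_{s<a_i\le t}\chi_i(\gamma(a_i))+\sum_{\text{jumps }u\in(s,t]}k_{i(u)}+d-J(s,t).
\]
On $[s,t]$ the path visits at most $d+2$ intervals $[n,n+1)$. In each of them, the sawtooth terms of \eqref{chi} add up to at most $D(x)+D(y)$, and the terms $k_{i(u)}$ to at most $\Gamma$. The lemma now follows from the definition of $Z$.
\end{proof}

\section{Bounds}
\label{bounds}
We now bound the queue at the end of a window of length $T\ge2$ from both sides. The window length will be chosen in Section~\ref{HT}.

\subsection{Blind policies}
The first bound says that a surplus of arrivals behind a monotone path has to be paid for, either by idle time or by queueing.

\begin{proposition}
\label{lower}
In Scenario~\ref{blind}, let $t\ge T$ and let $x$ list the addresses of the arrivals in $(t-T,t]$ in order of arrival. Then there is a random variable $Y$ with $\|Y\|_2\le C\sqrt T$ such that
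\[
D^+(x)\le C\,\big(N(t)+\eps T+Y\big).
\]
\end{proposition}
\begin{proof}
Shift the clock so that the window is $(0,T]$. Let $A(s)$ count the arrivals in $(0,s]$. Let $\sigma_1<\dots<\sigma_\nu$ be the service starts in the window, with addresses $X_j$ and lengths $\hat B_j$. Given $\mathcal A$ and the lengths of all earlier services, the event $\{\nu\ge j\}$ and the values $\sigma_j$ and $X_j$ are known, while $\hat B_j$ is distributed as $B$. Since $\hat B_1+\dots+\hat B_{\nu-1}\le T$, renewal theory gives $\E\nu\le CT$. By Wald's identity and Doob's inequality,
\[
Y_1=\sqrt T+\max_{j\le\nu}\hat B_j+\max_{j\le\nu}\Big|\sum_{i\le j}(\hat B_i-b)\Big|+\sup_{s\le T}|A(s)-\lambda s|
\]
satisfies $\|Y_1\|_2\le C\sqrt T$.

\emph{Step 1: queue length and idle time.}
If $\nu_s$ services start in $(s,T]$, then $b\nu_s\le T-s+2Y_1$. As $N(s)=N(T)+\nu_s-A(T)+A(s)$, we get
\begin{equation}
\label{supN}
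\sup_{0\le s\le T}N(s)\le N(T)+\eps T/b+CY_1.
\end{equation}
Let $I_j=\sigma_{j+1}-\sigma_j-\hat B_j$ be the idle periods. Using $\nu\ge A(T)-N(T)$,
\begin{equation}
\label{idle}
\sum_{j<\nu}I_j\le T-b\nu+Y_1\le\eps T+bN(T)+CY_1.
\end{equation}

\emph{Step 2: a test function.}
By Assumption~\ref{ass}, the law of $B$ is a sum $\pi_0+\pi_1$ of two measures, where $\pi_0$ has mass $p>0$ and a smooth, compactly supported density. Write $P_rf(x)=\int f(x+v)\,\pi_r(dv)$ for $r=0,1$, and $P=P_0+P_1$. Put
\[
f=\sum_{n\ge0}P_1^n\omega,\qquad \varphi=P_0f,\qquad \psi=f-Pf=\omega-\varphi.
\]
The function $\varphi$ is smooth and has mean zero. We have $|f|\le1/(2p)$, and by \eqref{onesided}
\begin{equation}
\label{fpsi}
f(u+v)\le f(u)+v/p,\qquad \psi(u+v)\le\psi(u)+Cv,\qquad v\ge0.
\end{equation}

\emph{Step 3: a path.}
Let $(z_i)$ attain the supremum in $D^+(x)$. The $z_i$ can be taken among $0$ and the addresses, so the choice can be made $\mathcal A$-measurable. Divide the window into $\lceil\sqrt T\rceil$ equal parts. On each part, let $h$ equal the largest $z_i$ among the arrivals up to the end of that part, or $0$ if there are none. Then $h$ is an $\mathcal A$-measurable nondecreasing step function with values in $[0,1]$, and $h(a_i)\ge z_i$.

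The sum $\sum_i(h(a_i)-z_i)$ is at most the largest number of arrivals in one part, which is at most $CY_1$. Hence by \eqref{onesided},
\[
\sum_i\omega(x_i-h(a_i))\ge D^+(x)-CY_1.
\]
Next expand $\varphi$ in its Fourier series, with coefficients $\varphi_n$. Summation by parts gives
\[
\Big|\sum_i\varphi(x_i-h(a_i))\Big|\le Y_2:=\sum_{n\ne0}|\varphi_n|(1+2\pi|n|)\max_j\Big|\sum_{i\le j}{\rm e}^{2\pi{\rm i}nx_i}\Big|.
\]
Here $\|Y_2\|_2\le C\sqrt T$, by Doob's inequality and the smoothness of $\varphi$. Therefore
\begin{equation}
\label{arrsum}
\sum_i\psi(x_i-h(a_i))\ge D^+(x)-CY_1-Y_2.
\end{equation}

\emph{Step 4: from arrivals to services.}
If a request both arrives and starts in the window, then by \eqref{fpsi}
\[
\psi(x_i-h(a_i))\le\psi(x_i-h(s_i))+C\,(h(s_i)-h(a_i)).
\]
Each jump of $h$ is counted by at most $\sup_sN(s)$ requests. At most $N(0)+N(T)$ requests arrive or start in the window without doing both. Thus
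\begin{equation}
\label{arrserv}
\sum_i\psi(x_i-h(a_i))\le\sum_{j\le\nu}\psi(X_j-h(\sigma_j))+C\sup_{0\le s\le T}N(s).
\end{equation}
The variables
\[
\eta_j=f(X_j+\hat B_j-h(\sigma_j))-Pf(X_j-h(\sigma_j))
\]
are bounded martingale differences. This is where we use that the policy is blind and that $h$ is $\mathcal A$-measurable. So $Y_3=|\sum_{j\le\nu}\eta_j|$ satisfies $\|Y_3\|_2\le C\sqrt T$. Regrouping terms,
\[
\sum_{j\le\nu}\psi(X_j-h(\sigma_j))\le\sum_{j<\nu}\Big(f(X_{j+1}-h(\sigma_{j+1}))-f(X_j+\hat B_j-h(\sigma_j))\Big)+\frac1p+Y_3.
\]
Now $X_{j+1}\equiv X_j+\hat B_j+I_j$. By \eqref{fpsi}, the $j$-th term on the right is at most $I_j/p$ if $h(\sigma_{j+1})=h(\sigma_j)$. There are at most $\lceil\sqrt T\rceil$ other terms, each at most $1/p$. Combining this with \eqref{supN}, \eqref{idle}, \eqref{arrsum} and \eqref{arrserv} proves the proposition with $Y=Y_1+Y_2+Y_3$.
\end{proof}

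\subsection{Back-off policies}
For the upper bound we use the Lyapunov function
\[
M(t)=\max\{G(x_i,t)+k_i(t):\ i\text{ present at time }t\},
\]
with $M(t)=0$ if the system is empty. Applying Lemma~\ref{profile}(ii) from the nearest address behind $z$ of a present request, we see that
\begin{equation}
\label{GM}
\sup_zG(z,t)\le M(t)+1,\qquad\text{and hence}\qquad V(t)\le M(t)+1.
\end{equation}

Lemma~\ref{pathineq} gives a negative drift as long as the backward path winds around the circle only a few times. The main point of the next proof is that many windings are impossible when $M$ is large.

\begin{proposition}
\label{upper}
In Scenario~\ref{backoff}, for every state at time $0$ there is a random variable $Y\ge0$ with $\|Y\|_2\le C\,g(T)$ such that
\[
M(T)\le\max\{M(0)-\eps T+Y,\ C\eps T+Y\}.
\]
The constants do not depend on the initial state.
\end{proposition}
\begin{proof}
Write $m=M(T)$ and $K=\eps T+Z$. We may assume that the system is not empty at time $T$. Start the backward path at a request attaining the maximum, so that $\Phi(T)=m$.

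\emph{Step 1: few windings.}
Suppose $\gamma(T)-\gamma(t_0)\le5$. If $t_0=0$, then Lemma~\ref{pathineq} gives $m\le M(0)-\eps T+7Z$. If $t_0>0$, a request $i$ arrived at time $t_0$ to an empty system. Then $\Phi(t_0)\le2+B_i+k_i\le4Z$, and so $m\le11Z$.

In the remaining steps we assume $\gamma(T)-\gamma(t_0)>5$.

\emph{Step 2: one winding flattens the profile.}
Let $\tau_0$ and $\tau_1$ be the first times at which $\gamma$ is at least $\gamma(T)-5$ and $\gamma(T)-3$, respectively. The jumps are smaller than one, so
\[
\gamma(\tau_1)-\gamma(\tau_0)>1,\qquad \gamma(T)-\gamma(\tau_1)>2.
\]
The request $i(u)$ is fresh for $u\ge\tau_0$, so that $k_{i(u)}(u)\le Z$. Every point of the circle is swept over during $(\tau_0,\tau_1]$. By (P), all requests present at time $\tau_1$ or later are therefore fresh, and $R(t)\le Z$ on $[\tau_1,T]$.

By \eqref{nodrop} and \eqref{GM}, $G(z,t)\le m+2K$ for all $z$ and all $t\in[0,T]$. In particular $\Phi(\tau_1)\le m+3K$, and Lemma~\ref{pathineq} on $[\tau_1,T]$ gives
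\begin{equation}
\label{Jup}
J(\tau_1,T)\le8K.
\end{equation}
The same lemma gives $\Phi(u)\ge m-7Z$, and thus $G(\gamma(u),u)\ge m-8Z$, for $u\in[\tau_0,T]$.

Fix a point $z$, and let $u\in(\tau_0,\tau_1]$ be a jump time with $z\in(\gamma(u-),\gamma(u)]$ modulo one. By (P), the only request waiting at time $u$ that can have its address in $(z,\gamma(u)]$ is the arriving one. Lemma~\ref{profile}(ii) thus gives $G(z,u)\ge m-10Z$. By \eqref{nodrop}, $G(z,t)\ge m-11K$ for $t\in[\tau_1,T]$. Together with \eqref{Gchi}, this shows that
\begin{equation}
\label{flat}
\Big|\sum_{i\in\W(t)}\chi_i(z)-m\Big|\le13K,\qquad z\in\T,\quad t\in[\tau_1,T].
\end{equation}

\emph{Step 3: a flat profile contains many requests with uniform ends.}
Let $\alpha=\beta+\delta$. Choose a smooth function $q$ on $\T$ that vanishes outside $[0,\delta]$, with $0\le q\le\theta\delta$ and with mean $\bar q>0$. For $x\in[0,\delta]$, the law of $x+B$ dominates $\theta$ times Lebesgue measure on $(\alpha,\alpha+\delta]$. We may therefore generate the length of a fresh request as follows. With probability $q(x_i)$ the request is \emph{tagged}, and then $y_i=\alpha+\delta U_i$, with $U_i$ an independent uniform variable on $(0,1]$. Otherwise its length is drawn from the remaining part of the law. Let $\xi_i$ be the indicator of being tagged, and let $N^*(t)$ be the number of tagged requests waiting.

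Assumption~\ref{ass} implies $\sup_{n\ne0}|\E {\rm e}^{2\pi{\rm i}nB}|<1$. Dividing Fourier coefficients, we obtain a smooth periodic function $\phi$ with $\phi(x)-\E\phi(x+B)=q(x)-\bar q$. Put $w=\bar q/b-\phi'$ and
\[
F_i=\xi_i-\int_\T w(z)\chi_i(z)\,dz=\xi_i-\frac{\bar q}{b}B_i-\phi(x_i)+\phi(y_i).
\]
Then $\E[F_i\mid x_i]=0$ and $\E[F_i^2\mid x_i]\le C$.

We use two orderings of the fresh requests. One is the order of arrival. The other is the \emph{order of service}, in which the requests not started by time $T$ are put last, by order of arrival. Let $Z_1$ be the sum, over these two orderings, of the largest absolute partial sum of the $F_i$. Condition on the arrival times, addresses and back-off marks. By the sampling principle, the partial sums form a martingale in either ordering. Hence $\|Z_1\|_2\le C\sqrt T$.

For $t\in[\tau_1,T]$, the set $\W(t)$ consists of the fresh requests that have arrived, minus those that have started. So $|\sum_{i\in\W(t)}F_i|\le Z_1$. The mean of $w$ is $\bar q/b$, and \eqref{flat} now yields
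\begin{equation}
\label{tagged}
N^*(t)\ge\frac{\bar q}{b}\,m-CK-Z_1,\qquad t\in[\tau_1,T].
\end{equation}

\emph{Step 4: the path sweeps over many of these ends.}
Choose $\alpha'\equiv\alpha$ such that $(\alpha',\alpha'+\delta]\subset(\gamma(\tau_1),\gamma(T)]$. For $t\in[\tau_1,T]$, let $r(t)$ be $(\gamma(t)-\alpha')/\delta$ truncated to $[0,1]$. Set $r=0$ before $\tau_1$ and $r=1$ after $T$.

If a tagged request satisfies $r(a_i)<U_i\le r(s_i)$, then the path sweeps over its end while it is waiting. Summing over the tagged requests,
\begin{align*}
J(\tau_1,T)&\ge\sum_i\big(\ind{U_i\le r(s_i)}-\ind{U_i\le r(a_i)}\big)\\
&=\sum_i\big(r(s_i)-r(a_i)\big)+\sum_i\big(\ind{U_i\le r(s_i)}-r(s_i)\big)-\sum_i\big(\ind{U_i\le r(a_i)}-r(a_i)\big).
\end{align*}
The first sum equals $\int N^*(u-)\,dr(u)$, which is at least the minimum of $N^*$ on $[\tau_1,T]$.

Let $U$ and $U'$ list the $U_i$ in order of arrival and in order of service. The values $r(a_i)$ are nondecreasing in the first ordering, and the values $r(s_i)$ in the second. By \eqref{indicator}, the last two sums together are at most $Z_2=2D(U)+2D(U')$ in absolute value. Condition on all input other than the $U_i$. By the sampling principle, each of $U$ and $U'$ is then an i.i.d.\ uniform sequence, whose length is at most the number of fresh requests. Lemma~\ref{disc} gives $\|Z_2\|_2\le C\,g(T)$.

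With \eqref{tagged} we arrive at
\[
J(\tau_1,T)\ge\frac{\bar q}{b}\,m-CK-Z_1-Z_2.
\]
Comparing this with \eqref{Jup} shows that $m\le C(\eps T+Z+Z_1+Z_2)$. In view of Step~1 and \eqref{Zbound}, the proposition holds with $Y=C(Z+Z_1+Z_2)$.
\end{proof}

\section{Heavy-traffic results}
\label{HT}
We now keep the law of $B$ fixed and let $\lambda\uparrow1/b$. The relevant window length is the one at which the spare capacity $\eps T$ balances the discrepancy $g(T)$. It is of order
\[
T_\eps=\eps^{-2}\ell^{3/2}.
\]
Observe that, for fixed $a\ge1$ and all $\eps\in(0,1)$,
\begin{equation}
\label{logT}
\log(aT_\eps)\le(4+\log a)\,\ell.
\end{equation}

\begin{theorem}
\label{thmlower}
There are $c,C,\eps_0>0$, depending only on the law of $B$, such that for every policy in Scenario~\ref{blind}, every $\eps<\eps_0$ and every $t\ge T_\eps$,
\[
\pr\{L(t)\le c\,\eps^{-1}\ell^{3/2}\}\le C\ell^{-3/2}.
\]
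\end{theorem}
\begin{proof}
Apply Proposition~\ref{lower} with $T=aT_\eps$, where $a\in(0,1)$ is chosen below. For small $\eps$, the number of arrivals in the window lies between $T/(4b)$ and $2T/b$ with probability $1-O(1/T)$. By Lemma~\ref{disc} and Chebyshev's inequality, $D^+(x)\ge c\,g(T)$ with probability $1-O((\log T)^{-3/2})$. For any fixed $c'>0$ we also have $Y\le c'g(T)$ with probability $1-O((\log T)^{-3/2})$. Hence there is a constant $c_1>0$, not depending on $a$, such that
\[
\pr\{N(t)\ge c_1g(T)-\eps T\}\ge1-C(\log T)^{-3/2}.
\]
Take $a\le c_1^2/9$. For small $\eps$ we have $\log T\ge\ell$, so that
\[
c_1g(T)\ge c_1\sqrt a\,\eps^{-1}\ell^{3/2}\ge3a\,\eps^{-1}\ell^{3/2}=3\eps T.
\]
On the above event, $L(t)\ge N(t)\ge2a\,\eps^{-1}\ell^{3/2}$.
\end{proof}

The next theorem is our main result. By Example~\ref{sltf} and Lemma~\ref{lattice}, it covers the SLTF drum and the M/G/1 retrial queue with geometric or finitely supported integer retrial times.

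\begin{theorem}
\label{thmmain}
In Scenario~\ref{backoff}, $L(t)$ converges in distribution to a finite random variable $L$ for every $\rho<1$. As $\rho\uparrow1$,
\[
\E L=\Theta\Big(\frac{1}{1-\rho}\log^{3/2}\frac{1}{1-\rho}\Big).
\]
The mean stationary sojourn time has the same order.
\end{theorem}
\begin{proof}
Take $T=aT_\eps$. By \eqref{logT}, we can choose the constant $a\ge2$ so large that the variable $Y$ of Proposition~\ref{upper} satisfies $\|Y\|_2\le\eps T/2$ for all $\eps\in(0,1)$.

Apply that proposition to the window $(nT,(n+1)T]$, conditionally on the history up to time $nT$, including the lengths and marks of all requests present. With $M_n=M(nT)$, it gives
\[
M_{n+1}^2\le(M_n-\eps T+Y)^2+(C\eps T+Y)^2.
\]
Taking expectations,
\[
\E M_{n+1}^2\le\E M_n^2-\eps T\,\E M_n+C(\eps T)^2.
\]
Since $M_0=0$, all these moments are finite, and summing over $n$ shows that $\E M_n\le C\eps T$ for infinitely many $n$. By \eqref{NV} and \eqref{GM}, also
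\begin{equation}
\label{subseq}
\E L(nT)\le C\eps T\qquad\text{for these $n$}.
\end{equation}

If no further requests arrive, a system with workload $V$, $N$ waiting requests and Lyapunov value $M$ empties within time $V+N(M+1)$. Indeed, there are at most $N$ idle periods, each of length at most $M+1$. Markov's inequality and the above bounds thus imply $\limsup_{t\to\infty}\pr\{L(t)=0\}>0$.

Seen from the head, the system regenerates whenever it empties, and each cycle starts with an exponentially distributed empty period. If the mean cycle length were infinite, the key renewal theorem would give $\pr\{L(t)=0\}\to0$. So the mean cycle length is finite, and the system converges to a stationary regime~\cite[Chapter VI]{Asm03}.

Fatou's lemma and \eqref{subseq} give $\E L\le C\eps T\le C\eps^{-1}\ell^{3/2}$. The matching lower bound follows by letting $t\to\infty$ in Theorem~\ref{thmlower}. Little's law gives the statement for the sojourn time.
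\end{proof}

In the ordinary M/M/1 queue, the standard deviation of the queue length is of the same order as its mean. Our last result shows that the drum behaves differently.

\begin{theorem}
\label{thmconc}
For SLTF with exponentially distributed lengths, $\Var\,L\le C\eps^{-2}\ell^{3/2}$. Consequently $\Var(L/\E L)=O(\ell^{-3/2})$, and $L/\E L\to1$ in probability as $\rho\uparrow1$.
\end{theorem}
\begin{proof}
Let $\mu=1/b$. We drive the system by two independent Poisson processes: the arrivals with their addresses, and potential service completions at rate $\mu$. The state consists of the set of waiting addresses and the status of the server. We will bound the effect of one extra Poisson point by following a discrepancy between two coupled systems, in the manner of a second-class particle.

\emph{Step 1: coupling.}
Say that a state exceeds another by one if either
\begin{itemize}
\item[(I)] the servers have the same status, and the larger state has one extra waiting address; or
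\item[(II)] the waiting addresses agree, and the server is busy only in the larger state.
\end{itemize}
Run two such systems with the same input. Situation (I) persists until the head reaches the extra address with both servers idle, and then turns into (II). Situation (II) ends in one of two ways. If a potential completion comes first, the systems merge. If the head first reaches a waiting address, the smaller system starts that service, and we are back in (I) with this address as the extra one. So the numbers of requests differ by one until the systems merge, and agree afterwards. The total time $\Theta$ spent in (II) satisfies $\pr\{\Theta>v\}\le {\rm e}^{-\mu v}$.

Every state is reached from the empty state by finitely many such increases. Comparing with a stationary system, we see that $L(s)$ is stochastically smaller than $L$ for every $s$.

\emph{Step 2: the merging time.}
Insert one extra point in the input at time $s$. An extra arrival creates situation (I). An extra potential completion either has no effect or creates situation (II). Suppose that the two systems have not merged by time $t=s+v$, where $v\ge2$.

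Let $\zeta(u)$ be the address of the extra waiting request in (I), and the address of the request in service in the larger system in (II). So $\zeta(u)$ is always the address of a request present in the larger system. It changes only at the end of a period (II). If that period was preceded by a period (I), the new address lies ahead of the old one by the duration of the period. We can therefore lift $\zeta$ to a nondecreasing function with $\zeta(t)-\zeta(s)\le\Theta+1$.

After time $s$, the larger system has the law of an SLTF drum with independent exponential (residual) lengths. On an extended probability space we may equip it with such lengths, and apply Section~\ref{paths} to the window $(s,t]$. The larger system is never empty in this window, so its backward path $\gamma$ reaches time $s$. Choose the lift for which $\gamma(s)<\zeta(s)\le\gamma(s)+1$. By (P), the path cannot jump onto or over $\zeta$. Hence $\gamma(t)<\zeta(t)$, and $\gamma(t)-\gamma(s)\le\Theta+2$. Lemma~\ref{pathineq} now gives
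\[
0\le\Phi(t)\le M'-\eps v+(\Theta+4)Z,
\]
where $M'$ is the value of $M$ in the larger system at time $s$.

By \eqref{Gchi} and Step~1, $M'$ is stochastically smaller than $M^*=1+\sum_{j=1}^{L+1}(B_j+1)$, where the $B_j$ are independent of $L$. By \eqref{Zbound} and H\"older's inequality, $\|(\Theta+4)Z\|_4\le C\,g(v)$. The probability of not having merged after time $v$ is therefore at most
\[
p(v)=\min\Big\{1,\ \pr\{M^*\ge\eps v/2\}+C\,\frac{(\log v)^3}{\eps^4v^2}\Big\},\qquad v\ge2.
\]
This bound is uniform in the inserted point. Set $p(v)=1$ for $v<2$. Splitting the integral at $2T_\eps$, and using \eqref{logT} and the upper bound on $\E L$ from the proof of Theorem~\ref{thmmain},
\[
\int_0^\infty p(v)\,dv\le2T_\eps+\frac{2\,\E M^*}{\eps}+\frac{C\ell^3}{\eps^4T_\eps}\le CT_\eps.
\]

\emph{Step 3: the variance.}
The Poincar\'e inequality for Poisson processes~\cite[Theorem 18.7]{LP17} states that the variance of a square-integrable functional is at most the mean squared change caused by inserting one point, integrated against the intensity measure. Thus
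\[
\Var\,L(t)\le(\lambda+\mu)\int_0^tp(v)\,dv\le CT_\eps.
\]
Letting $t\to\infty$ and applying Fatou's lemma to two independent copies gives $\Var\,L\le CT_\eps$. The remaining statements follow from the lower bound on $\E L$ and Chebyshev's inequality.
\end{proof}

\section{Conclusions}
\label{concl}
We have determined the heavy-traffic order of the SLTF file drum, and of the M/G/1 retrial queue with geometric or finitely supported lattice back-offs. Since customers keep their phases, random imbalances between the places where services start and end are removed only by idling. Over a window of length $T$, the resulting imbalance is of order $\sqrt T\log^{3/4}T$, while the spare capacity is only $(1-\rho)T$. The largest difference between the two has the order~\eqref{order}, and it must be held in the queue. No blind policy avoids this cost, and the simplest greedy rule pays no more than a constant times it.

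Three questions are left open.

(i) We have not shown that the ratio of $\E L$ to \eqref{order} converges. Leading constants have recently been obtained for related variational problems driven by white noise~\cite{OPW25,COP26}, and those methods may be useful here.

(ii) The concentration in Theorem~\ref{thmconc} relies on a monotone coupling, which we only have for exponential lengths.

(iii) Theorem~\ref{thmlower} does not cover policies that know the lengths of the waiting requests, such as the one studied in~\cite{Ful74}. We do not know whether they can reduce the power of the logarithm.

\appendix
\section{Preliminary results and proofs}
\label{app}
We first state the up-right matching theorem in the form that we use, and then prove Lemmas~\ref{disc} and~\ref{lattice}.

\begin{theorem}[\cite{Sho86,LS89}]
\label{upright}
Let $u_1,\dots,u_n$ be i.i.d.\ uniform on $(0,1)$, and let $\eta_1,\dots,\eta_n$ be independent fair signs. Put
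\[
S_n=\sup_{0\le z_1\le\dots\le z_n\le1}\ \sum_{i=1}^n\eta_i\ind{u_i\le z_i}.
\]
There are universal constants $c,C>0$ such that $c\,g(n)\le\E S_n\le C\,g(n)$ for all $n\ge2$.
\end{theorem}

To match this with the usual formulation, take $n$ uniform points with random signs in the unit square, and number them by their first coordinate. Then $S_n$ is the largest surplus of plus points under a monotone path. By Hall's theorem this is, after a reflection of the square, the number of plus points left unmatched by a maximum up-right matching. The version for Poisson samples is the path surplus theorem of \cite[Section 3]{BK24}.

\begin{proof}[Proof of Lemma~\ref{disc}]
Define
\[
\Delta^\pm=\sup_{0\le z_1\le\dots\le z_n\le1}\ \pm\sum_{i=1}^n\big(\ind{u_i\le z_i}-z_i\big),\qquad \Delta=\max\{\Delta^+,\Delta^-\}.
\]
Both $\Delta^+$ and $\Delta^-$ are nonnegative. They have the same law, as one sees by replacing $(u_i,z_i)$ with $(1-u_{n+1-i},1-z_{n+1-i})$.

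Symmetrization gives $\E\Delta\le4\,\E S_n$. In the other direction, the desymmetrization inequality \cite[Lemma 6.3]{LT91} gives
\[
\E S_n\le\E\sup\sum_i\eta_i\big(\ind{u_i\le z_i}-z_i\big)+\E\sup\sum_i\eta_iz_i\le2\,\E\Delta+2\sqrt n\le4\,\E\Delta^++2\sqrt n.
\]
Here we used that $\sup\sum_i\eta_iz_i$ is the maximum of a simple random walk of $n$ steps.

By \eqref{indicator}, $D^+(u)=\Delta^++\sum_i(u_i-\frac12)$. Hence $\E D^+(u)=\E\Delta^+\ge c\,g(n)$ for large $n$, by Theorem~\ref{upright}. A sum over a range $j\le i\le k$ can be completed by taking $z_i=0$ for $i<j$ and $z_i=1$ for $i>k$, which adds only zero terms to the sum in $\Delta^\pm$. So
\[
D(u)\le\Delta+2\max_k\Big|\sum_{i\le k}\Big(u_i-\frac12\Big)\Big|,
\]
and $\E D(u)\le C\,g(n)$.

Finally, changing one $u_i$ changes $D(u)$ and $D^+(u)$ by at most one. The Efron--Stein inequality gives $\Var\,D^+(u)\le n$, and the bounded-differences inequality gives $\|D(u)-\E D(u)\|_q\le C_q\sqrt n$.
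\end{proof}

\begin{proof}[Proof of Lemma~\ref{lattice}]
Number the passes of the head over the address of a request $0,1,2,\dots$. The request attempts at the points of a renewal process on these numbers, starting at $0$. For a finite set $F$ of numbers, let $m(F)$ be the probability that the renewal process avoids $F$. We claim that
\begin{equation}
\label{avoid}
m(F)\le C{\rm e}^{-c|F|}.
\end{equation}
For geometric retrial times this is immediate. For bounded retrial times, the renewal theorem provides $n_0$ and $p_0>0$ such that, given the process up to any $n$, each $n'\ge n+n_0$ is a renewal point with probability at least $p_0$. The set $F$ contains at least $|F|/n_0$ points that are $n_0$ or more apart, and \eqref{avoid} follows.

The renewal processes of different requests are independent, and an attempt made while the server is busy has no effect on the system. Given the observed past of the system, the renewal process of a waiting request is therefore conditioned only on avoiding the set $F$ of its earlier opportunities. It lets a new opportunity $n$ pass with probability $m(F\cup\{n\})/m(F)$.

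Now give each request an independent uniform mark $v_i\in(0,1)$, and let it use opportunity $n$ if and only if $m(F\cup\{n\})<v_i$. This rule has the same conditional probabilities, so it yields the same law for the queue. If request $i$ has let $k$ opportunities pass, then $v_i\le C{\rm e}^{-ck}$ by \eqref{avoid}. We may thus take $k_i=\lfloor c^{-1}\log(C/v_i)\rfloor$, which has an exponential tail.
\end{proof}

\end{document}
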